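\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Eff}{\mathsf{E}}
\newcommand{\cov}{\mathsf{c}}
\newcommand{\w}{\mathsf{w}}
\newcommand{\Vol}{\mathsf{V}}
\newcommand{\D}{\mathcal{D}}

\title[Inverse-Square L\'evy Walks and Random Searches]{Optimality of Inverse-Square L\'evy Walks for Random Searches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the \emph{L\'evy flight foraging hypothesis} in every dimension $n\geq 2$, in the regime where the searcher restarts near the last target found and its shortest flights are small compared with the detection radius. Among finite-speed walks whose flight lengths have density proportional to $\ell^{-\mu}$, the exponent $\mu=2$ is the unique maximizer of the efficiency in the limit of sparse Poisson targets. The same efficiency governs the narrow capture problem for geodesic L\'evy walks on any closed Riemannian manifold. For $n\geq3$ we also determine the efficiency of every isotropic walk up to dimensional constants. A walk tuned to the size of the targets can beat all L\'evy walks, but when this size is unknown no walk beats the inverse-square law by more than a constant factor.
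\end{abstract}

\maketitle

\section{Introduction}

An animal looking for scarce food, with no clue as to where it lies, has little to choose except how far it travels between turns. The \emph{L\'evy flight foraging hypothesis} rests on a claim of Viswanathan et al.\ \cite{V99}: if targets are sparse and can be revisited, then the best power law $\ell^{-\mu}$ for these distances is the inverse square, $\mu=2$. The claim has been used to interpret a large body of field data, and its validity in the plane and in space has been disputed.

Mathematically, this is a capture problem at finite speed. The searcher has just left a target, and it moves until it finds either this target again or a new one. The question is then: \emph{is the expected capture time smallest for $\mu=2$, and how much is gained over Brownian or straight motion?}

The one-dimensional case was analysed in \cite{B01}. For $n\geq2$, Levernier, Textor, B\'enichou and Voituriez \cite{L20,L21} argued that the capture rate is proportional to the density of targets for every $\mu$. In their simulations the best exponent depends on small-scale details, and $\mu=2$ emerges only when the restart distance and the step scale are both small. Buldyrev et al.\ \cite{B21} answered that this is the regime of the hypothesis, and predicted the gain by a reduction to one dimension. Caram\^es et al.\ \cite{C26} applied that reduction to a proxy problem in a spherical shell, and note that a rigorous proof for $n\geq 2$ is missing.

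The existing theorems concern other models. Chaubet, Guedes Bonthonneau, Lefeuvre and Tzou \cite{CGLT}, whose paper is our starting point, solved the narrow capture problem for geodesic L\'evy flights on spheres, tori and Anosov manifolds; Zoll surfaces are treated in \cite{CGT}. There, jumps take no time and targets are seen only on landing, and in dimension two Brownian motion is the faster search \cite{TT}. Guinard and Korman \cite{GK} proved that, with detection at turning points only, the inverse-square walk on a flat two-torus is optimal for all target sizes up to logarithmic factors; see \cite{SNK} for dimension three. Here we treat the model of \cite{V99} itself, and then its analogue on a manifold.

\subsection{Main result}

Throughout, $n\geq2$. Let $\nu$ be a probability measure on $(0,\infty)$ and let $\ell$ have law $\nu$. The \emph{walk with step law $\nu$} moves in $\R^n$ at unit speed along successive straight \emph{flights}, with independent lengths of law $\nu$ and independent uniform directions. The \emph{L\'evy walk} with exponent $\mu>1$ and minimal step $s\in(0,1]$ has the step law
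\[
\nu_{\mu,s}(\dd\ell)=\beta s^\beta\,\ell^{-\mu}\,\one_{\ell>s}\,\dd\ell,\qquad \beta:=\mu-1 .
\]

The targets are open unit balls. One of them, $B$, is centred at the origin and represents the target just found. The others are centred at the points of an independent Poisson process of intensity $\rho$. The walk starts from a point $x$ with $|x|=1+\delta$, $\delta\geq0$. Let $L$ be the distance it travels before entering a target, possibly $B$, at any point of a flight. With $\omega$ the volume of the unit ball of $\R^{n-1}$, the \emph{efficiency} and its sparse limit are
\[
\eta_\rho=\frac{1}{\omega\rho\,\E L},\qquad \Eff=\limsup_{\rho\to0}\eta_\rho .
\]
Thus straight motion through fresh targets has $\Eff=1$. For L\'evy walks we write $\eta_\rho(\mu)$ and $\Eff(\mu)$, and we set $\sigma=s+\delta$. Unless stated otherwise, the constants $c,C>0$, and those implied by $\asymp$, depend only on $n$.

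\begin{thm}\label{thm:main}
There is $\sigma_0=\sigma_0(n)\in(0,1)$ such that the following holds whenever $\sigma\leq\sigma_0$.
\begin{enumerate}[label=\emph{(\roman*)}]
\item The exponent $\mu=2$ is the unique maximizer of $\Eff$. More precisely,
\[
\Eff(\mu)\leq\sigma^{\frac14\min(|\mu-2|,\,1/4)}\,\Eff(2)\qquad\text{for all }\mu>1 .
\]
\item One has $\Eff(\mu)\asymp\sigma^{-(\mu-1)/2}$ for $1<\mu\leq2$ and $\Eff(\mu)\asymp s^{\mu-2}\sigma^{-(\mu-1)/2}$ for $2\leq\mu\leq11/4$, while $\Eff(\mu)\leq C$ for $\mu\geq4$.
\item If $\eta_\rho(\mu_\rho)\geq\eta_\rho(2)$ for all small $\rho$, then $\mu_\rho\to2$ as $\rho\to0$.
\end{enumerate}
\end{thm}

The optimum is thus exactly $2$ for fixed $s$ and $\delta$, and $\Eff$ has a corner there. The gain over the ballistic ($\mu\to1$) and Brownian ($\mu\geq4$) regimes is at least of order $\sigma^{-1/2}$. For $s=\delta$, point (ii) gives the powers predicted in \cite{B21,C26}. The objection of \cite{L20} is confirmed as well, since $\Eff(2)$ is finite. We do not identify the best exponent when $s$ or $\delta$ is of order one.

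\subsection{Results on the escape probability}

For $|y|\geq1$, let $q(y)$ be the probability that the walk started at $y$ never enters $B$, the other targets being ignored. Set $d(y)=|y|-1$ and
\[
\phi(r)=\E\big[1\wedge\ell^2/r^2\big],\qquad\phi(0)=1,\qquad V=\phi^{-1/2}.
\]
If $n\geq3$, every step law is called \emph{admissible}. If $n=2$, we call $\nu$ admissible if, for some $\kappa>0$,
\begin{equation}\label{eq:adm}
\nu(\ell>2r)\geq\kappa\,\phi(r)\qquad\text{for all }r\geq1 ,
\end{equation}
and constants in statements about admissible laws may then depend on $\kappa$. The law $\nu_{\mu,s}$ satisfies \eqref{eq:adm} for $\mu<3$, with $\kappa=(3-\mu)/8$.

\begin{thm}\label{thm:escape}
For every admissible law, $q(y)\asymp V(d(y)\wedge1)/V(1)$.
\end{thm}

Bounds with multiplicative constants cannot locate a maximum exactly. For that we need the derivative of $q$ with respect to the exponent.

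\begin{thm}\label{thm:deriv}
For every $\epsilon>0$ there is $C_\epsilon$, depending only on $n$ and $\epsilon$, such that for L\'evy walks with $|\mu-2|\leq1/4$ and $\sigma\leq1$,
\[
\Big|\,\partial_\mu\log q(x)-\tfrac12\log\sigma\,\Big|\leq\epsilon\log(1/\sigma)+C_\epsilon .
\]
\end{thm}

\subsection{Applications to random searches}

The next result does not assume a power law.

\begin{thm}\label{thm:general}
For every admissible law and every $\delta\geq0$, $\eta_\rho$ converges as $\rho\to0$, and
\[
\Eff\asymp\frac{\E[\ell\wedge\ell^2]}{\E\ell}\,\sqrt{\frac{\phi(\delta\wedge1)}{\phi(1)}},
\]
where the first factor is read as $1$ if $\E\ell=\infty$.
\end{thm}

This shows how far the hypothesis extends beyond power laws. For targets of radius $a$ and restart distance $\delta a$, the efficiency is that of the law of $\ell/a$; we denote it by $\Eff_a(\nu,\delta)$. A searcher who has no bound on $a$ can count on no more than $\underline{\Eff}(\nu,\delta)=\liminf_{a\to\infty}\Eff_a(\nu,\delta)$.

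\begin{cor}\label{cor:all}
\begin{enumerate}[label=\emph{(\roman*)}]
\item Let $\sigma\leq1$. The walk which takes a step of length $s$ with probability $1-s$, and a step of law $\nu_{2,s}$ otherwise, has $\Eff\asymp1/\sigma$. If $n\geq3$, every law carried by $[s,\infty)$ has $\Eff\leq C/\sigma$.
\item Let $n\geq3$ and $0<\delta\leq1$. Every law satisfies $\underline{\Eff}(\nu,\delta)\leq C\delta^{-1/2}$, while $\Eff_a(\nu_{2,s},\delta)\asymp\delta^{-1/2}$ for all $a\geq s/\delta$. If $\inf_{0<\delta\leq1}\delta^{1/2}\,\underline{\Eff}(\nu,\delta)>0$, then $\E\ell=\infty$ and $\E\ell^p<\infty$ for every $p\in(0,1)$.
\end{enumerate}
\end{cor}

The advantage of two-scale walks was observed in \cite{Ben}, and computed in dimension one in \cite{Cam}.

Finally, let $(M,g)$ be a closed connected Riemannian manifold of dimension $n$. Fix $p_0\in M$, and fix $r_0>0$ smaller than half the injectivity radius. The target is the geodesic ball $B_\varepsilon(p_0)$. Flights are geodesic segments of length $\varepsilon\ell$, where $\ell$ has law $\nu_{\mu,s}$ conditioned on $\varepsilon\ell\leq r_0$. (Without a cut-off, the mean search length on the sphere is infinite for $\mu\leq2$.) Let $L_\varepsilon$ be the distance travelled before capture, starting at distance $(1+\delta)\varepsilon$ from $p_0$.

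\begin{thm}\label{thm:manifold}
Let $\mu>1$, with $\mu<3$ if $n=2$. Then
\[
\E L_\varepsilon\sim\frac{|M|}{\omega\,\Eff(\mu)\,\varepsilon^{n-1}},\qquad\varepsilon\to0 .
\]
In particular, if $\sigma\leq\sigma_0$, the leading term is strictly smallest for $\mu=2$.
\end{thm}

\subsection{Structure of the paper}
Notation and facts about walks on the line are gathered in \S\ref{sec:prelim}. Theorem \ref{thm:escape} is proved in \S\ref{sec:escape}. The results on search times are deduced in \S\ref{sec:search}, taking for granted Theorem \ref{thm:deriv}, whose proof occupies \S\ref{sec:deriv}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The killed walk}

We write $X_0,X_1,\dots$ for the turning points, $\theta$ for a uniform unit vector, and $A_\ell$ for the mean over spheres of radius $\ell$. A flight is \emph{free} if it does not meet $B$. On $\Omega=\R^n\setminus B$, set
\[
PF(y)=\E[F(y+\ell\theta);\text{ the flight is free}],\qquad k=1-P1,\qquad G=\sum_{m\geq0}P^m ,
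\]
and let $P_0$ be the transition operator without killing. Reversing flights shows that $P$ is symmetric on $L^2(\Omega)$. We have $q=\lim P^m1$, $Pq=q$ and $1-q=Gk$. We identify radial functions with functions of the radius, and extend $q$ by zero to $B$.

Let $\langle F\rangle_r$ be the mean of $F(z+r\theta')$, where $z$ is uniform on $\partial B$ and the unit vector $\theta'$ has density proportional to $(\theta'\cdot z)_+$. Parametrizing the flights that meet $B$ by their entry point gives the Cauchy--Santal\'o formula
\begin{equation}\label{eq:flux}
\int_\Omega kF=\omega\int_0^\infty\nu(\ell>r)\,\langle F\rangle_r\,\dd r .
\end{equation}

The functions $V(r)$ and $r/V(r)$ are nondecreasing, and $r^2\phi(r)=2\int_0^rt\,\nu(\ell>t)\,\dd t$. Hence $(r/V)'=\nu(\ell>r)V(r)$, so that
\begin{equation}\label{eq:ident}
\int_0^1\nu(\ell>r)V(r)\,\dd r=\frac1{V(1)} .
\end{equation}
A flight from $y$ meets $B$ only if it is long enough and points towards $B$, so
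\begin{equation}\label{eq:k}
k(y)\leq C\phi(|y|)\,|y|^{1-n},\qquad|y|\geq2 .
\end{equation}
For L\'evy walks, uniformly in $\beta$,
\begin{equation}\label{eq:pareto}
\phi(r)\asymp\Big(\frac s{r+s}\Big)^{\beta}\ \text{ if }\beta\leq\tfrac74,\qquad\phi(r)\leq C\Big(\frac s{r+s}\Big)^{7/4}\ \text{ if }\beta\geq\tfrac74 .
\end{equation}

\subsection{Fluctuation theory}

Let $S_m$ be the first coordinate of $X_m$. It is a symmetric random walk whose steps have no atoms. We use Pruitt's estimate \cite{Pru}: the mean number of steps that $X$ needs to leave the ball of radius $R$ about $X_0$ is $\asymp1/\phi(R)$, and so is the mean number $t(R)$ that $S$ needs to leave $[S_0-R,S_0+R]$.

Let $p(r,R)$ be the probability that $S$, started at $r$, exceeds $R$ before it becomes negative. The following is a random walk version of known estimates for L\'evy processes, see \cite{KMR,BGR}, where the renewal function is also used to describe boundary decay.

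\begin{lem}\label{lem:line}
For every step law, $R>0$ and $0\leq r\leq R$, one has $p(r,R)\geq cV(r)/V(R)$.
\end{lem}

\begin{proof}
Let $H(r)$ be the mean number of ladder heights of $S-S_0$ in $[0,r]$, counting $0$. It is nondecreasing and subadditive, and $H(0)=1$. Let $g(r,R)$ be the mean number of visits to $[0,R]$ before $S$ becomes negative, starting from $r\in[0,R]$. Splitting the path at its minimum gives the classical formula \cite{Spi}
\[
g(r,R)=\iint\one\{a\leq r,\ r-a+b\leq R\}\,\dd H(a)\,\dd H(b).
\]
Therefore $H(r)H(R-r)\leq g(r,R)\leq H(r)H(R)$. It follows that $H(R)^2\geq g(R/2,R)\geq t(R/2)$. From any $r\in[0,2R]$, the walk leaves $[r-2R,r+2R]$ downwards with probability $1/2$. Hence $H(R)^2\leq\sup_rg(r,2R)\leq2t(2R)$. Thus $H\asymp V$.

Let $\zeta$ be the exit time from $[0,R]$, and $f(v)=\min(v_+/R,3)^2$. For $v\in[0,R]$ one checks that $f(v+z)+f(v-z)-2f(v)\geq1\wedge z^2/R^2$. Optional stopping gives $9p(r,R)\geq c\phi(R)\,\E_r\zeta$. For $r\leq R/2$ we obtain
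\[
H(r)H(R/2)\leq g(r,R)\leq\E_r\zeta+p(r,R)H(R)^2\leq Cp(r,R)V(R)^2 .
\]
This proves the lemma for $r\leq R/2$, and $p$ is nondecreasing in $r$.
\end{proof}

The half-space $\{z\cdot y\geq|y|\}$ is convex and disjoint from $B$. So if $F\geq0$ and $PF\leq F$, the lemma gives
\begin{equation}\label{eq:half}
F(y)\geq c\,\frac{V(d(y))}{V(r)}\,\inf_{d(z)>r}F(z),\qquad r\geq d(y),\ r>0 .
\end{equation}

\section{Properties of the escape probability}\label{sec:escape}

\subsection{Far from the target}

\begin{lem}\label{lem:far}
Let $\nu$ be admissible. Then $|X_m|\to\infty$ almost surely. There is $\gamma_0\in(0,1/4]$, depending only on $n$ and $\kappa$, such that for $0<\gamma\leq\gamma_0$ and $f(y)=|y|^{-\gamma}$,
\[
G\big[\phi(|\cdot|)f\big]\leq C_\gamma f\qquad\text{and}\qquad1-q\leq C_\gamma f\qquad\text{on }\Omega .
\]
\end{lem}

\begin{proof}
We claim that $(I-P_0)f\geq c_\gamma\phi(|\cdot|)f$ on $\Omega$. Write $(f-A_\ell f)(y)=a(t)f(y)$, where $t=\ell/|y|$ and $a(t)=1-\E|e_1+t\theta|^{-\gamma}$.

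If $n\geq3$, then $f$ is strictly superharmonic. So $a$ is nondecreasing, $a(t)\geq c_\gamma(1\wedge t^2)$, and the claim follows.

If $n=2$, put $Y=\log|e_1+t\theta|$, so that $\E Y\geq0$. For $t\leq2$ we get $a(t)\geq-\gamma^2\E[Y^2e^{|Y|/2}]\geq-C\gamma^2t^2$. For $t>2$ we have $Y\geq0$ always, and $Y\geq\log2$ for at least half of the directions, so $a(t)\geq\gamma/4$. By \eqref{eq:adm}, $(I-P_0)f\geq(\gamma\kappa/4-C\gamma^2)\phi f$. This proves the claim for small $\gamma$.

Since $Pf\leq P_0f$, the first inequality follows. The claim also shows that for $b\geq1$, a walk from $y$ has a turning point in the ball of radius $b$ with probability at most $(b/|y|)^\gamma$. As the walk is unbounded, $|X_m|\to\infty$. Finally,
\[
1-q=G[k\one_{|y|<2}]+G[k\one_{|y|\geq2}].
\]
The first term is at most $2^\gamma f$, and the second is at most $C_\gamma f$ by \eqref{eq:k}.
\end{proof}

\subsection{Near the target}

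\begin{proof}[Proof of Theorem \ref{thm:escape}]
By Lemma \ref{lem:far}, $q\geq1/2$ on $\{d>K\}$ for some constant $K\geq1$. The lower bound then follows from \eqref{eq:half} with $r=K$. The upper bound is trivial for $d(y)\geq1/8$, and we prove it for $d(y)\leq1/8$ in two steps.

\emph{Step 1: escape from the boundary.} Let $\psi(b)$ be the probability that a walk with $|X_0|=b$ satisfies $|X_m|>b$ for all $m\geq1$. Comparing two balls that touch internally at $X_0$ shows that $\psi$ is nonincreasing. Let $v_m$ be the volume of the union of the unit balls centred at $X_0,\dots,X_m$. Start the walk from Lebesgue measure and split it at the turning point closest to the origin. The two parts, one of them reversed, are independent walks from that point. Hence
\[
\E v_m=\int_{\R^n}\Pp_y\Big(\min_{j\leq m}|X_j|<1\Big)\dd y\geq(m+1)\int_B\psi(|z|)^2\,\dd z\geq(m+1)|B|\,\psi(1)^2 .
\]
Now mark $X_0$, and then each turning point which lies at distance more than $1$ from the last marked one. Then $v_m$ is at most $2^n|B|$ times the number of marks up to time $m$. Pruitt's estimate and the elementary renewal theorem give $\limsup\E v_m/m\leq C\phi(1)$. So $\psi(1)\leq C/V(1)$.

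\emph{Step 2: counting records.} Let $0<r\leq1/8$ and $d(X_0)\leq r$. Call $m\geq0$ a \emph{record} if the first $m$ flights are free and $|X_m|=\min_{j\leq m}|X_j|$. Let $\mathcal N$ be the supremum, over such starting points, of the mean number of records. A walk that escapes has a last record, so $q(X_0)\leq\psi(1)\mathcal N$. It remains to show that $\mathcal N\leq CV(r)$.

Let $\zeta$ be the index of the first flight which is not free or ends in $\{d>5r\}$. At a record $m<\zeta$, project the rest of the walk on the direction of $X_m$. With probability $p(0,5r)$, the projection gains more than $5r$ before falling below its present value, and there is then no other record before $\zeta$. So the mean number of records before $\zeta$ is at most $1/p(0,5r)\leq CV(r)$.

By isotropy, the continuous path first reaches the sphere of radius $4r$ about $X_0$ at a uniform point. This point lies in $B$ if its direction from $X_0$ is within $\pi/3$ of $-X_0$. Thus flight $\zeta$ fails to be free with probability at least $c$. Otherwise, every later record is a record of the walk restarted at its next visit to $\{d\leq r\}$. Hence $\mathcal N\leq CV(r)+(1-c)\mathcal N$. Applying this to the records among a finite number of flights, and letting that number grow, we get $\mathcal N\leq CV(r)$.
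\end{proof}

\subsection{The plane near the Brownian regime}

For $n=2$ and $\mu\geq3$ the walk is recurrent and $q=0$. The following substitute is uniform across the transition at $\mu=3$.

\begin{prop}\label{prop:plane}
Consider a L\'evy walk with $n=2$, $\beta\geq7/4$, $s\leq1/10$ and $\delta\leq1$. For $0<\lambda<1$, the function $h=\sum_{m\geq0}\lambda^mP^m1$ satisfies
\[
\int_\Omega kh\leq C\big(s+\sqrt{\phi(1)\phi(\delta)}\big)\,h(x).
\]
\end{prop}

\begin{proof}
\emph{Step 1: $h$ is nondecreasing in the radius.} It suffices to show that $P$ preserves bounded, nonnegative, nondecreasing radial functions. Fix $t\geq1$, and let $F(r)$ be the probability that a flight from radius $r$ meets $B$ or ends in the disc $B_t$ of radius $t$. We must show that $F'\leq0$ almost everywhere.

Let $\Gamma_\ell(r)$ be the fraction of flights of length $\ell$ that end in $B_t$. Let $\Gamma_\infty(r)$ be the fraction of rays that meet $B$; it decreases with $r$. Put $\ell^*=\sqrt{r^2-1}+\sqrt{t^2-1}$. If $\ell\leq\ell^*$, a flight that meets $B$ ends in $B_t$. If $\ell\geq\ell^*$, a flight meets $B$ or ends in $B_t$ exactly when its ray meets $B$. Therefore
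\[
F'\leq\int_{\ell\leq\ell^*}\Gamma_\ell'\,\nu(\dd\ell).
\]
A flight at angle $\alpha$ from the inward direction ends in $B_t$ when $\cos\alpha>(r^2+\ell^2-t^2)/(2r\ell)$. So $\Gamma_\ell'\leq0$ for $\ell^2\leq r^2+t^2$, and $\Gamma_\ell'\geq0$ for larger $\ell$. It is thus enough to prove that the integral over all $\ell$ is nonpositive. Up to a positive factor, that integral equals
\[
-\int_0^\pi j(\ell(\vartheta))\cos\vartheta\,\dd\vartheta,\qquad j(\ell)=\ell^{-2-\beta}\one_{\ell>s},\quad\ell(\vartheta)^2=(r-t)^2+4rt\sin^2\tfrac\vartheta2 .
\]
If $|r-t|\geq s$, then $j(\ell(\vartheta))$ is decreasing and we are done. Otherwise let $\ell(\vartheta_0)=s$, so that $\vartheta_0\leq\pi s/2$, and pair $\vartheta\in(0,\pi/2)$ with $\pi-\vartheta$. Pairs with $\vartheta<\vartheta_0$ contribute at least $-\vartheta_0j(1)$ to $\int j\cos\vartheta$. Pairs with $\vartheta_0<\vartheta<2\vartheta_0$ contribute at least $\vartheta_0\cos(2\vartheta_0)(j(2s)-j(1))\geq\vartheta_0j(1)$. The remaining pairs contribute a nonnegative amount.

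\emph{Step 2: $h$ grows slowly.} Start the unkilled walk at radius $R$, and let $\zeta$ be the first $m$ with $|X_m|\notin(\epsilon R,2R)$, where $\epsilon R\geq2$. Then $\E\zeta\leq C/\phi(R)$. The last flight satisfies
\[
\E\log_+(\ell_\zeta/R)\leq\E\zeta\cdot\E\log_+(\ell/R)=\E\zeta\cdot\nu(\ell>R)/\beta\leq C .
\]
Optional stopping for the subharmonic function $\log\max(|z|,\epsilon R)$ now gives $\Pp(|X_\zeta|\leq\epsilon R)\leq C/\log(1/\epsilon)$. By \eqref{eq:k}, one of the first $\zeta$ flights meets $B$ with probability at most $C\phi(\epsilon R)/(\epsilon R\,\phi(R))\leq C/(\epsilon^3R)$.

Choose $\epsilon$ small and then $R_0$ large. Since $Ph\leq h$, we get $h(R)\geq\frac34h(2R)$ for $R\geq R_0$. Together with Step 1 and \eqref{eq:half}, this yields
\[
\frac{h(1+r)}{h(x)}\leq1+C\,\frac{V(r)}{V(\delta)}\quad(r\leq1),\qquad\frac{h(1+r)}{h(x)}\leq C\,\frac{V(1)}{V(\delta)}\,r^{1/2}\quad(r\geq1).
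\]
Insert these bounds in \eqref{eq:flux}, using $\langle h\rangle_r\leq h(1+r)$. The result follows from $\E\ell\leq Cs$, from \eqref{eq:ident}, and from $\int_1^\infty\nu(\ell>r)r^{1/2}\dd r\leq Cs^\beta\leq C\phi(1)$.
\end{proof}

\section{Expected stopping time for random search}\label{sec:search}

\subsection{Poisson targets}

Let $W_t$ be the set of points at distance less than $1$ from the path up to time $t$. Let $w_m$ be the volume of this set after $m$ flights, and let $\tau$ be the entrance time into $B$. Averaging over the Poisson process gives
\begin{equation}\label{eq:EL}
\E L=\int_0^\infty\E_x\big[e^{-\rho|W_t|};\ \tau>t\big]\,\dd t,\qquad|W_t|\leq|B|+\omega t .
\end{equation}
By translation invariance and the symmetry of $P$,
\begin{equation}\label{eq:incr}
\E w_{m+1}-\E w_m=\int_\Omega P^mk=\int_\Omega k\,P^m1 .
\end{equation}
Define the \emph{coverage} by $\cov=1$ if $\E\ell=\infty$, and otherwise by
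\begin{equation}\label{eq:cov}
\cov=\frac1{\omega\,\E\ell}\int_\Omega kq=\frac1{\E\ell}\int_0^\infty\nu(\ell>r)\,\langle q\rangle_r\,\dd r .
\end{equation}
For finite mean, the next lemma is the Kesten--Spitzer--Whitman law for the range \cite{Spi}, in a continuous setting.

\begin{lem}\label{lem:lln}
For an admissible law, $|W_t|/t\to\omega\cov$ in probability.
\end{lem}

\begin{proof}
If $\E\ell<\infty$, Kingman's subadditive theorem and \eqref{eq:incr} give $w_m/m\to\int kq$ almost surely. We conclude by the law of large numbers for the lengths.

Let $\E\ell=\infty$. By \eqref{eq:EL} it suffices to show that $\E|W_t|\geq\omega t-o(t)$. The front of the moving unit ball sweeps the volume $\omega t$, counted with multiplicity. Consider a point swept during flight $m+1$, at distance $r$ along that flight. It is new unless the first $m$ flights came within distance $1$ of it.

Reversed and seen from that point, these flights form a walk whose initial distribution is the one defining $\langle\cdot\rangle_r$. This walk meets $B$ with probability $1-\langle q\rangle_r$. Given that it does, the mean number of admissible values of $m$ is at most the mean number $n_t$ of flights begun by time $t$, by the Markov property. Wald's identity gives $n_t\leq3t/\E[\ell\wedge t]$. Therefore
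\[
|B|+\omega t-\E|W_t|\leq3\omega t\;\frac{\int_0^t\nu(\ell>r)(1-\langle q\rangle_r)\,\dd r}{\int_0^t\nu(\ell>r)\,\dd r}.
\]
The denominator diverges and $\langle q\rangle_r\to1$, so the right-hand side is $o(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Theorem \ref{thm:escape} gives $\langle q\rangle_r\asymp V(r\wedge1)/V(1)$. By \eqref{eq:ident},
\begin{equation}\label{eq:inner}
\int_0^1\nu(\ell>r)\langle q\rangle_r\,\dd r\asymp\phi(1),\qquad\int_1^\infty\nu(\ell>r)\langle q\rangle_r\,\dd r\asymp\E(\ell-1)_+ .
\end{equation}
Since $\phi(1)+\E(\ell-1)_+=\E[\ell\wedge\ell^2]$, we get $\cov\asymp\E[\ell\wedge\ell^2]/\E\ell$. It remains to prove that
\begin{equation}\label{eq:limit}
\lim_{\rho\to0}\eta_\rho=\cov/q(x).
\end{equation}

Put $t=u/\rho$ in \eqref{eq:EL}. By Lemma \ref{lem:lln}, the integrand tends to $q(x)e^{-\omega\cov u}$, so we only need a dominating function. Let $t$ be large. Given the past and the current flight, the next piece of path of length $t$ covers a volume at least $\omega\cov t/4$ with probability at least $1/2$. Indeed, either the current flight lasts for another $t/2$, or a fresh walk runs for at least $t/2$. For $u\geq1$, cut $[0,u/\rho]$ into $j=\lfloor\sqrt u\rfloor$ equal pieces. This bounds the integrand by $2^{-j}+e^{-\omega\cov\sqrt u/4}$ for all small $\rho$.
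\end{proof}

Two further upper bounds on $\eta_\rho$ are needed to let the exponent vary with $\rho$.

\begin{lem}\label{lem:usc}
Let $\nu_j$ and $\nu$ be admissible with a common $\kappa$, and suppose the lengths can be coupled so that they converge in $L^1$. If $\rho_j\to0$, then $\limsup\eta_{\rho_j}(\nu_j)\leq\Eff(\nu)$.
\end{lem}

\begin{proof}
For fixed $m$, the volumes $w_m$ converge in $L^1$. Cut the walk into blocks of $m$ flights, and use the weak law of large numbers for uniformly integrable arrays. This gives $\rho_j|W_{u/\rho_j}|\leq u\,\E w_m/(m\E\ell)+o(1)$ in probability, the expectations being taken under $\nu$. As $m\to\infty$, this bound tends to $\omega\cov u$.

Next, Lemma \ref{lem:far} gives
\[
q_j(x)\geq\E_x\big[(1-C|X_m|^{-\gamma_0})_+;\ \text{the first $m$ flights are free}\big].
\]
Letting $j\to\infty$ and then $m\to\infty$, we get $\liminf q_j(x)\geq q(x)$. Now apply Fatou's lemma to \eqref{eq:EL}, and use \eqref{eq:limit}.
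\end{proof}

\begin{lem}\label{lem:plane}
In the setting of Proposition \ref{prop:plane}, one has $\eta_\rho\leq C\big(1+\sqrt{\phi(1)\phi(\delta)}/s\big)$ for $\rho\leq\rho_0(s)$.
\end{lem}

\begin{proof}
Let $N$ be the number of flights completed before capture, so that $L\geq sN$. Let $\mathcal F_m$ be the event that the first $m$ flights avoid $B$. Then $\Pp(N\geq m)\geq\E[1-\rho w_m;\mathcal F_m]$.

Write $w_m=|B|+\sum_{j=1}^m\xi_j$, where $\xi_j\geq0$ is the volume gained when flight $j$ is added to flights $j+1,\dots,m$. It is independent of $\mathcal F_{j-1}$, and its mean is $\int kP^{m-j}1$ by \eqref{eq:incr}. Summing with weights $\lambda^m$ gives
\[
1+\E N\geq h(x)\Big(1-\rho|B|-\rho\lambda\int_\Omega kh\Big).
\]
Since $\E w_m\to\infty$, we can choose $\lambda\in(0,1)$ with $\rho\lambda\int kh=1/2$. If $\rho|B|\leq1/4$, then $1+\E N\geq h(x)/(8\rho\int kh)$. Proposition \ref{prop:plane} concludes the proof.
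\end{proof}

\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:all}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $1<\beta\leq7/4$ we have $\E\ell=\beta s/(\beta-1)$ and $\E[\ell\wedge\ell^2]\asymp s^\beta/(\beta-1)$. So Theorem \ref{thm:general} and \eqref{eq:pareto} give the two-sided bounds in (ii).

For $\beta\geq7/4$ we have $\E[\ell\wedge\ell^2]\asymp\phi(1)$ and $\E\ell\asymp s$. Theorem \ref{thm:general} for $n\geq3$, and Lemma \ref{lem:plane} for $n=2$, give
\begin{equation}\label{eq:large}
\Eff\leq C\big(1+\sqrt{\phi(1)\phi(\delta)}/s\big)\leq C\sigma^{-1/8}.
\end{equation}
If $\mu\geq4$, then $\phi(1)\leq Cs^2$ and the middle term is bounded. This proves (ii).

These bounds also show that $\Eff(\mu)\leq C\sigma^{1/8}\Eff(2)$ for $|\mu-2|\geq1/4$. For small $\sigma_0$, this is (i) in that range.

Now let $|\mu-2|\leq1/4$. For small $\sigma_0$, Theorem \ref{thm:deriv} gives
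\[
\tfrac13\log(1/\sigma)\leq-\partial_\mu\log q(x)\leq\tfrac23\log(1/\sigma).
\]
If $\mu\leq2$, then $\cov=1$, and \eqref{eq:limit} yields $\Eff(\mu)\leq\sigma^{(2-\mu)/3}\Eff(2)$. If $\mu>2$, then \eqref{eq:cov}, \eqref{eq:inner} and $q\leq1$ give
\[
\cov\leq\frac{\beta-1}{\beta s}\Big(Cs^\beta+\frac{s^\beta}{\beta-1}\Big)\leq(e^Cs)^{\beta-1}.
\]
Since $s\leq\sigma$, we get $\Eff(\mu)/\Eff(2)\leq(e^C\sigma^{1/3})^{\mu-2}\leq\sigma^{(\mu-2)/4}$. This proves (i).

For (iii), let $\rho_j\to0$ and $\mu_j\to\mu_*\in[1,\infty]\setminus\{2\}$. We must show that $\limsup\eta_{\rho_j}(\mu_j)<\Eff(2)$.

If $\mu_*<2$, then \eqref{eq:EL} gives $\eta_{\rho_j}(\mu_j)\leq e^{\rho_j|B|}\Eff(\mu_j)$, and we use (i). If $n=2$ and $\mu_*>11/4$, we use Lemma \ref{lem:plane} and the second inequality of \eqref{eq:large}. In the remaining cases, Lemma \ref{lem:usc} applies and we use (i) again. When $\mu_*=\infty$, the limiting law is the point mass at $s$, for which $\Eff\leq C$ by Theorem \ref{thm:general}.
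\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:all}]
The law in (i) has infinite mean and satisfies \eqref{eq:adm} with $\kappa=1/6$. It has $\phi(r)\asymp s^2/(r+s)^2$ for $r\leq1$, so $\Eff\asymp1/\sigma$. For any law carried by $[s,\infty)$ we have $\phi(1)\geq s^2$ and $\phi(\delta)\leq\min(1,\phi(1)/\delta^2)$. This gives the upper bound.

For (ii), Theorem \ref{thm:general} reads
\[
\Eff_a\asymp\frac{\E[\ell\wedge(\ell^2/a)]}{\E\ell}\sqrt{\frac{\phi(\delta a)}{\phi(a)}} .
\]
The claim about $\nu_{2,s}$ follows from \eqref{eq:pareto}. If $\E\ell<\infty$, the first factor tends to $0$ and the second is at most $1/\delta$, so $\underline{\Eff}=0$.

If $\E\ell=\infty$, then $\int^\infty\phi=\infty$. This forces $\phi(\delta a)\leq2\phi(a)/\delta$ for arbitrarily large $a$, since otherwise $a\phi(a)$ would decay like a power of $a$. Hence $\underline{\Eff}\leq C\delta^{-1/2}$.

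Finally, suppose that the infimum is positive. Then $\E\ell=\infty$, and there is $K$ such that for each $\delta$ one has $\phi(a)\leq K\delta\,\phi(\delta a)$ for all large $a$. Given $p'<1$, choose $\delta<1$ with $K\delta\leq\delta^{p'}$ and iterate. We get $\nu(\ell>a)\leq\phi(a)=O(a^{-p'})$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:manifold}}

Here constants may depend on $M,r_0,\mu$ and $s$. Rescale the metric so that the target $B$ has radius $1$. Flights then have law $\nu_R=\nu(\,\cdot\mid\ell\leq R)$, where $R=r_0/\varepsilon$, and the volume is $\Vol=|M|\varepsilon^{-n}\asymp R^n$. Let $\bar\ell$ be the mean of $\nu_R$, and put $a=\min(\beta,2)$, so that $a<n$.

We keep the notation $\Omega,P_0,P,k$. The operators are symmetric, because the geodesic flow $\varphi_t$ is reversible and preserves the Liouville measure. Let $U(y)$ be the mean distance to capture, with $U=0$ on $B$, and let $\bar U$ be its average over $M$. By \eqref{eq:limit}, we must show that $U(x)\sim\Vol q(x)/(\omega\cov)$.

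\emph{Step 1: mixing.} We use Nash's method, as in \cite{CKS}. Lift functions to the unit tangent bundle, with Liouville measure of mass $\Vol$, and set
\[
\D_t(f)=\|f\circ\varphi_t-f\|_2^2,\qquad\D(f)=\langle f,(I-P_0)f\rangle=\tfrac12\int\D_t(f)\,\nu_R(\dd t).
\]
The function $t\mapsto\D_t^{1/2}$ is even and subadditive. Let $0\leq t\leq r$ and $s\leq r\leq R/3$. Averaging $\D_t\leq2\D_{t+t'}+2\D_{t'}$ over $t'\in[r,2r]$ gives $\D_t\leq Cr^\beta\D$. The case $r=s$ and subadditivity also give $\D_t\leq Cr^2\D$.

Let $f_r(y)$ be the mean of $f(\exp_yv)$ over $|v|\leq r$. Then $\|f-f_r\|_2^2\leq Cr^a\D(f)$, and so
\begin{equation}\label{eq:nash}
\|f\|_2^2\leq Cr^a\D(f)+Cr^{-n}\|f\|_1^2 .
\end{equation}
For $r=R/3$, the map $f\mapsto f_r$ is a fixed compact symmetric Markov operator on $M$, and its only invariant functions are the constants. Hence $\|f\|_2^2\leq CR^a\D(f)$ when $f$ has mean zero.

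Next, write $2f=(f+f\circ\varphi_t)-(f\circ\varphi_t+f\circ\varphi_{t+t'})+(f\circ\varphi_{t+t'}+f)$ and average over $t,t'\in[s,2s]$. This shows that $I+P_0\geq c$. Thus $\D(f)\leq C(\|f\|_2^2-\|P_0f\|_2^2)$.

Let $p_m$ be the kernel of $P_0^m$, and note that $p_1\leq C$. By \eqref{eq:nash}, the numbers $b_m=\|p_m(y,\cdot)\|_2^2$ satisfy $b_m-b_{m+1}\geq cb_m^{1+a/n}$ as long as $b_m\geq CR^{-n}$. Combining this with the spectral gap, we obtain
\begin{equation}\label{eq:heat}
p_m\leq Cm^{-n/a}\quad(1\leq m\leq R^a),\qquad|\Vol p_m-1|\leq Ce^{-cm/R^a}\quad(m\geq R^a).
\end{equation}
In particular, $U$ is bounded for each small $\varepsilon$.

\emph{Step 2: capture before mixing.} Let $m_1=\lceil R^a\log R\rceil$. Then $m_1\bar\ell=o(\Vol)$, since $m_1\bar\ell\leq CR\log^2R$ for $\beta\leq1$ and $\bar\ell\leq C$ for $\beta>1$.

Small balls are convex and flights are minimizing, so a flight cannot leave $B$ and come back. Santal\'o's formula therefore gives \eqref{eq:flux} on $M$, with $\nu_R$ in place of $\nu$ and $\omega+o(1)$ in place of $\omega$. In particular $\int k\leq C\bar\ell$. We also have $k(y)\leq C\,\mathrm{dist}(y,p_0)^{1-n-\beta}$.

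Let $N$ be the index of the flight during which $B$ is found. For $1\leq m\leq R^a$ and $r=m^{1/a}$, the bound \eqref{eq:heat} gives
\[
\Pp_y(N=m+1)\leq Cr^{-n}\int_1^rv^{-\beta}\dd v+Cr^{1-n-\beta}\leq Cm^{-1-c}.
\]
For $m\geq R^a$, this probability is at most $C\bar\ell/\Vol$. So for fixed $m_0$, uniformly in $y$,
\[
\Pp_y(m_0<N\leq m_1)\leq Cm_0^{-c}+o(1).
\]
Now $U(y)=O(m_1\bar\ell)+\E_y[U(X_{m_1});N>m_1]$. By \eqref{eq:heat}, this first gives $\sup U\leq(1+o(1))\bar U+o(\Vol)$. Conditioning at step $m_0$, it then gives, uniformly on $\Omega$,
\begin{equation}\label{eq:U}
U(y)=\big(P^{m_0}1(y)+O(m_0^{-c})+o(1)\big)\bar U+o(\Vol).
\end{equation}

\emph{Step 3: normalization.} We use the identity behind Kac's formula for return times. The function $(I-P)U$ is the mean distance covered in one flight, so it lies between $\bar\ell-Rk$ and $\bar\ell$. By symmetry of $P$,
\[
\int_\Omega kU=\int_\Omega(I-P)U=(1+o(1))\,\Vol\bar\ell .
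\]

In normal coordinates at $p_0$, the function $P^{m_0}1$ converges pointwise to its Euclidean counterpart. It also tends to $1$ as $\mathrm{dist}(y,p_0)\to\infty$, uniformly in $\varepsilon$. The probability measure $\nu_R(\ell>r)\,\dd r/\bar\ell$ converges in total variation to $\nu(\ell>r)\,\dd r/\E\ell$ if $\beta>1$, and escapes to infinity if $\beta\leq1$. Hence $\bar\ell^{-1}\int kP^{m_0}1\to\omega\cov$ as $\varepsilon\to0$ and then $m_0\to\infty$.

Integrating \eqref{eq:U} against $k$ now yields $\bar U\sim\Vol/(\omega\cov)$. Evaluating \eqref{eq:U} at $x$ yields $U(x)\sim q(x)\bar U$. This completes the proof. \qed

\section{Proof of the derivative estimate}\label{sec:deriv}

\subsection{Structure of the argument}

For a half-space and $s=0$, the role of $q$ is played by $d^{\beta/2}$, whose derivative in $\beta$ is $\frac12d^{\beta/2}\log d$. We will show that essentially $\frac12q\log(d+s)$ solves the equation satisfied by $\partial_\beta q$, up to a remainder. There are three steps.
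\begin{enumerate}
\item \textbf{Interior regularity} bounds the remainder at every distance from $B$.
\item \textbf{A blow-up argument} shows that it is small at distances between $s$ and $1$, away from both ends.
\item \textbf{A Green function bound} shows that each dyadic distance contributes in proportion to the size of the remainder there.
\end{enumerate}

In this section, $\nu=\nu_{\mu,s}$ with $3/4\leq\beta\leq5/4$, and $\gamma$ is the constant $\gamma_0$ of Lemma \ref{lem:far}, chosen uniformly for these laws. Put
\[
\varrho(y)=d(y)+s,\qquad\w(y)=\begin{cases}\varrho^{\beta/2}&\text{if }\varrho\leq1,\\ \varrho^{-\gamma}&\text{if }\varrho>1.\end{cases}
\]
By Theorem \ref{thm:escape} and Lemma \ref{lem:far}, $q\asymp(\varrho\wedge1)^{\beta/2}$ on $\Omega$, and $1-q\leq C|z|^{-\gamma}$ on $\R^n$.

Given $y\in\Omega$, let $u=q$ if $\varrho(y)\leq1$, and $u=q-1$ otherwise. The spherical means of $|z|^{-\gamma}$ are bounded by a constant times its value at the centre. Hence, for $|z-y|\leq d(y)/2$ and $\ell\geq0$,
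\begin{equation}\label{eq:size}
A_\ell|u|(z)\leq C\w(y)\big(1+\ell/\varrho(y)\big)^{\beta/2}.
\end{equation}

\subsection{Interior regularity}

\begin{lem}\label{lem:reg}
There is $t_0>0$ such that, if $y\in\Omega$, $h\in\R^n$ and $t:=\max(|h|,s)/\varrho(y)\leq t_0$, then
\[
|q(y+h)-q(y)|\leq C\w(y)t^{7/8},\qquad|q(y+h)+q(y-h)-2q(y)|\leq C\w(y)t^{7/4}.
\]
\end{lem}

\begin{proof}
Write $d,\varrho,\w$ for the values at $y$, and set $r=\varrho t^{1/8}$. For small $t_0$ we have $d\geq\varrho/2$ and $\max(|h|,s)\leq r\leq d/100$. Let $\chi:[0,\infty)\to[0,1]$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Declare each flight \emph{long} with probability $\chi(\ell/r)$, and \emph{short} otherwise.

A flight is long with probability $\lambda\asymp(s/r)^\beta$, and $\E[\ell^2;\text{short}]\leq C\lambda r^2$. So for a small constant $b>0$ and each coordinate $i$,
\[
\E[e^{\pm b\ell\theta_i/r};\text{short}]\leq1-\lambda+Cb^2\lambda\leq1 .
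\]
Let $Z$ be the displacement accumulated before the first long flight, and $Z^*$ the largest norm of the displacement until then. The maximal inequality for supermartingales gives $\Pp(Z^*>d/4)\leq Ce^{-cd/r}$.

Let $J(z)=\E[q(z+\ell\theta)\one_{\text{free}}\mid\text{long}]$. Run the walks from $y$ and $y\pm h$ with the same steps. Stop after the first long flight, or earlier if the displacement exceeds $d/4$. All the short flights involved stay in the ball $B(y,d/2)$, where $q$ oscillates by at most $C\w$. Since $Pq=q$, the difference of order $i\in\{1,2\}$ in the statement is at most
\[
C|h|^i\sup_{B(y,d/2)}|\nabla^iJ|+C\w e^{-cd/r}.
\]
As $|h|/r\leq t^{7/8}$, it remains to prove that $|\nabla^iJ|\leq C\w r^{-i}$ on $B(y,d/2)$.

Every flight from this ball that meets $B$ is long. Therefore $\lambda J(z)=(q*j)(z)-\beta s^\beta\Sigma(|z|)$, where $j(\xi)=c_n\beta s^\beta\chi(|\xi|/r)|\xi|^{-n-\beta}$ and
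\[
\Sigma(|z|)=\int_0^\infty\E_\theta[q(z+\ell\theta);\text{not free}]\,\ell^{-1-\beta}\dd\ell .
\]
By \eqref{eq:size}, $|\nabla^i(q*j)|=|u*\nabla^ij|\leq C\w\lambda r^{-i}$.

We also have $\Sigma\leq C\w d^{-\beta}$. For $\varrho\leq1$ this follows from \eqref{eq:size}, and for $\varrho>1$ from the bound $C|y|^{1-n}$ on the fraction of rays that meet $B$. Parametrize such a ray by its distance $b<1$ to the origin, and a point on it by the coordinate $v$ measured from the foot of the perpendicular. Then
\[
\Sigma(R)=c_n'\int_0^1\!\!\int_{\sqrt{1-b^2}}^\infty q\big(\sqrt{b^2+v^2}\big)\,\frac{b^{n-2}R^{2-n}}{\sqrt{R^2-b^2}}\,\big(\sqrt{R^2-b^2}+v\big)^{-1-\beta}\,\dd v\,\dd b .
\]
Neither the domain nor the argument of $q$ depends on $R$, and each derivative of the positive kernel costs a factor $C/(R-1)$. So $|\Sigma^{(i)}|\leq C\w d^{-\beta-i}$, which gives the required bound.
\end{proof}

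\subsection{The equation for the derivative}

For a flight from $y$ to $y'=y+\ell\theta$ with $\ell\geq s$, write $t=\ell/\varrho(y)$ and
\[
\mathfrak m_y(\ell)=\E_\theta[q(y');\text{free}]-q(y).
\]
Then $\int\mathfrak m_y\,\dd\nu=0$. Moreover,
\begin{equation}\label{eq:m}
|\mathfrak m_y(\ell)|\leq C\w(y)\min(t^{7/4},t^{\beta/2}).
\end{equation}
For $t\leq t_0$ this is Lemma \ref{lem:reg}. For $t\geq t_0$ it follows from \eqref{eq:size} and, when $\varrho>1$, from the bound on the fraction of rays that meet $B$.

\begin{lem}\label{lem:duhamel}
The function $q$ is differentiable in $\beta$, and $\partial_\beta q=GF$, where
\[
F(y)=\int\mathfrak m_y(\ell)\log(1/t)\,\nu(\dd\ell).
\]
\end{lem}

\begin{proof}
Fix $s$, and mark with a prime the objects attached to a nearby exponent $\beta'$. The function $q'-q$ is bounded and vanishes at infinity, so $P^m(q'-q)\to0$ by Lemma \ref{lem:far}. We have
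\[
(I-P)(q'-q)(y)=\int\mathfrak m'_y\,\dd(\nu'-\nu).
\]
For $\beta'$ close to $\beta$, the density of $\nu'-\nu$ is bounded by $C_s|\beta'-\beta|\ell^{-1-\beta+\gamma/4}$. By \eqref{eq:m}, the right-hand side is then at most $C_s|\beta'-\beta|\,|y|^{-\beta-\gamma/2}$. Lemma \ref{lem:far} shows that $G$ maps $|y|^{-\beta-\gamma/2}$ to a bounded function.

Hence $q'\to q$ uniformly, and dominated convergence gives
\[
\partial_\beta q=G\Big[\int\mathfrak m_y(\ell)\big(\beta^{-1}+\log(s/\ell)\big)\nu(\dd\ell)\Big].
\]
Since $\int\mathfrak m_y\,\dd\nu=0$, we may replace $\beta^{-1}+\log s$ by $\log\varrho(y)$.
\end{proof}

Put $\Lambda=\log\big(\varrho/(1+\varrho)\big)$. Since $Pq=q$,
\[
(P-I)(q\Lambda)(y)=\int\mathfrak n_y\,\dd\nu,\qquad\mathfrak n_y(\ell)=\E_\theta\big[q(y')(\Lambda(y')-\Lambda(y));\text{free}\big].
\]
The function $q\Lambda$ is bounded and vanishes at infinity. Therefore
\begin{equation}\label{eq:rem}
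\partial_\beta q-\tfrac12q\Lambda=G\mathcal R,\qquad\mathcal R(y)=\int\Big(\mathfrak m_y(\ell)\log(1/t)+\tfrac12\mathfrak n_y(\ell)\Big)\nu(\dd\ell).
\end{equation}

\begin{lem}\label{lem:rem}
One has $|\mathcal R|\leq C(s/\varrho)^\beta\w$ on $\Omega$. For every $\epsilon>0$ there is $K=K(n,\epsilon)$ such that $|\mathcal R|\leq\epsilon(s/\varrho)^\beta\w$ wherever $Ks\leq\varrho\leq1/K$.
\end{lem}

\begin{proof}
We have $|\nabla^i\Lambda|\leq C\varrho^{-i}(1+\varrho)^{-1}$ for $i=1,2$, and $q/(1+\varrho)\leq C\w$. For $t\leq t_0$, Lemma \ref{lem:reg} gives
\[
\mathfrak n_y=q(y)(A_\ell\Lambda-\Lambda)(y)+\E_\theta\big[(q(y')-q(y))(\Lambda(y')-\Lambda(y))\big]=O(\w t^{15/8}).
\]
For $t\geq t_0$ and $\varrho(y)\leq1$, the inequality $|\Lambda(y')-\Lambda(y)|\leq|\log(\varrho(y')/\varrho(y))|$ gives $|\mathfrak n_y|\leq C\w t^{\beta/2}\log(2+t)$. For $\varrho(y)>1$, the bounds $|q\Lambda|(y')\leq C|y'|^{-\gamma}$ and $|\Lambda(y)|\leq1/\varrho(y)$ give $|\mathfrak n_y|\leq C\w$. With \eqref{eq:m}, we find that
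\begin{equation}\label{eq:dom}
\big|\mathfrak m_y\log(1/t)+\tfrac12\mathfrak n_y\big|\leq C\w(y)\min(t^{3/2},t^{2/3}).
\end{equation}
Since $2/3<\beta<3/2$, the first claim follows.

For the second, we use a blow-up and Liouville argument, in the manner of \cite{RS}. Take sequences $\beta_j\to\beta$, $s_j$ and $y_j=|y_j|e_1$ such that $\varrho_j:=\varrho(y_j)\to0$ and $s_j/\varrho_j\to0$. It suffices to prove that $\mathcal R(y_j)=o\big((s_j/\varrho_j)^{\beta_j}q(y_j)\big)$ along a subsequence.

By Lemma \ref{lem:reg}, a subsequence of the functions $z\mapsto q(e_1+\varrho_jz)/q(y_j)$ converges locally uniformly on $\{z_1>0\}$. The limit $Q$ is continuous and depends only on $z_1$. It satisfies $Q(e_1)=1$ and $Q\asymp z_1^{\beta/2}$, and its second differences are locally $O(|h|^{7/4})$. Extend $Q$ by zero to $\{z_1\leq0\}$.

In the variable $z$, a segment within $\{z_1>0\}$ is free, while a point with $z_1<0$ lies in $B$ for large $j$. So we can pass to the limit in $\int\mathfrak m_y\,\dd\nu=0$, with domination given by \eqref{eq:m}:
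\[
\int_0^\infty\big(A_tQ(z)-Q(z)\big)\,t^{-1-\beta}\dd t=0,\qquad z_1>0 .
\]
That is, $(-\Delta)^{\beta/2}Q=0$ in the half-space. The Liouville theorem of \cite{CLZC,RS} states that a continuous nonnegative solution which vanishes outside the half-space and is $O(|z|^{\beta/2})$ is a multiple of $(z_1)_+^{\beta/2}$. Thus $Q=(z_1)_+^{\beta/2}$.

By \eqref{eq:dom}, the ratio $\mathcal R(y_j)/\big(\beta_j(s_j/\varrho_j)^{\beta_j}q(y_j)\big)$ now converges to
\[
\int_0^\infty\E_\theta\Big[\big((1+t\theta_1)_+^{\beta/2}-1\big)\log\tfrac1t+\tfrac12(1+t\theta_1)_+^{\beta/2}\log|1+t\theta_1|\Big]\,t^{-1-\beta}\dd t .
\]
This is the derivative in $\beta$ of
\[
\int_0^\infty\E_\theta\big[(1+t\theta_1)_+^{\beta/2}-1\big]\,t^{-1-\beta}\dd t .
\]
The last integral vanishes for every $\beta\in(0,2)$, because $(z_1)_+^{\beta/2}$ is annihilated by $(-\Delta)^{\beta/2}$ in the half-space. So the limit is zero.
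\end{proof}

\subsection{Summation over scales}

\begin{proof}[Proof of Theorem \ref{thm:deriv}]
Let $b>0$. The function $q\wedge b$ satisfies $(I-P)(q\wedge b)\geq0$ everywhere, and $(I-P)(q\wedge b)\geq bk$ where $q\geq b$. Therefore
\begin{equation}\label{eq:green}
b\,G[k\one_{q\geq b}]\leq q\wedge b .
\end{equation}
If $\varrho(y)\leq1$, every flight longer than $3\varrho(y)$ and within $\pi/6$ of the inward direction meets $B$. So $k\geq c(s/\varrho)^\beta$ there.

For $i\geq0$, let $\Omega_i=\{y\in\Omega:2^{-i-1}<\varrho(y)\leq2^{-i}\}$. On this shell $q\asymp2^{-i\beta/2}$. By Lemma \ref{lem:rem}, $|\mathcal R|\leq C\epsilon_i2^{-i\beta/2}k$ on $\Omega_i$, where $\epsilon_i=\epsilon$ if $2Ks\leq2^{-i}\leq1/K$ and $\epsilon_i=1$ otherwise. Then \eqref{eq:green} gives
\[
G\big[|\mathcal R|\one_{\Omega_i}\big](x)\leq C\epsilon_i\min\big(q(x),2^{-i\beta/2}\big).
\]
Recall that $\varrho(x)=\sigma$ and $q(x)\asymp\sigma^{\beta/2}$. The shells with $2^{-i}\leq\sigma$ contribute at most $Cq(x)$ in total. There are at most $1+\log_2(1/\sigma)$ other shells. Since $\sigma\geq s$, all but $C\log(2K)$ of them have $\epsilon_i=\epsilon$.

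On $\{\varrho>1\}$ we have $|\mathcal R|\leq C\phi(|y|)|y|^{-\gamma}$. So $G[|\mathcal R|\one_{\varrho>1}]\leq C$ everywhere, by Lemma \ref{lem:far}. Since $q\geq c$ on that region, the killed walk from $x$ reaches it with probability at most $Cq(x)$. Its contribution at $x$ is therefore at most $Cq(x)$.

Summing these bounds, we get
\[
|G\mathcal R(x)|\leq C\big(\epsilon\log(1/\sigma)+\log(2K)\big)\,q(x).
\]
Since $|\Lambda(x)-\log\sigma|\leq\log2$, the theorem follows from \eqref{eq:rem} after renaming $\epsilon$.
\end{proof}

\end{document}
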